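\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AF}{\mathcal{A}^{\cF}}
\newcommand{\MF}{\mathcal{M}^{\cF}}
\newcommand{\PF}{\mathcal{P}^{\cF}}
\newcommand{\Pg}{\mathcal{P}_g}
\newcommand{\Mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\Hod}{\mathbb{E}_g}
\newcommand{\eF}{\varepsilon^{\cF}}
\newcommand{\dF}{\delta^{\cF}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the mass formula for non-ordinary cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

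\begin{document}

\begin{abstract}
Cavalieri and Pries gave a mass formula for the non-ordinary members of a one
dimensional family of cyclic covers of $\bP^1$ in characteristic $p$, and compared
its multiplicities with $a$-numbers. We give a simpler proof. Both equalities in
the formula come from the degree of one line bundle. For four branch points, the
equality of multiplicity and $a$-number was deduced from hypergeometric
differential equations. Here it follows from the fact that a polynomial has no more
roots than its degree, and for smooth covers it needs no congruence condition on
$p$. The proof also shows that the formula needs a correction factor when the
generic curve does not determine its covering group. This happens in genus $4$.

\smallskip\noindent
Keywords: cyclic cover, mass formula, Hasse invariant, Cartier operator, $a$-number.

\noindent
MSC20: 11G20, 14H10, 14H37, 14H40.
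\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Eichler and
Deuring counted the supersingular elliptic curves $E$ over $k$:
\[
\sum_{[E]} \frac{1}{\#\Aut(E)}=\frac{p-1}{24}.
\]
Two facts lie behind this formula. The Hasse invariant is a section of a line
bundle of degree $(p-1)/24$, and its zeros are simple. Igusa \cite{Igusa} proved
the second fact with a differential equation.

Cavalieri and Pries \cite{CP} extended the formula to one dimensional families of
cyclic covers of $\bP^1$. In this paper we reprove their main theorem. The
differential equations are replaced by one elementary lemma on polynomials,
Lemma~\ref{Lkey}. We first fix the notation.

\subsection{Families of cyclic covers}

Fix $d\ge2$ prime to $p$ and $n\ge4$. Fix an inertia type $a=(a_1,\dots,a_n)$, with
$0<a_i<d$, $\sum a_i\equiv0 \bmod d$ and $\gcd(a_1,\dots,a_n,d)=1$. A smooth
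$\mu_d$-cover of this type is the normalization $X$ of
\begin{equation}\label{Ecurve}
y^d=\prod_{i=1}^n (x-t_i)^{a_i},\qquad t_1,\dots,t_n\in k \text{ distinct}.
\end{equation}
Let $g$ be its genus and let $\tau$ generate the covering group. Write
$\Aut(X,\tau)$ for the normalizer of $\langle\tau\rangle$ in $\Aut(X)$. The genus is
$1$ only for $(d,n)=(2,4)$. In that case we mark the first ramification point and
read $\Mgbar$ as $\overline{\mathcal M}_{1,1}$.

A \emph{one dimensional family} $\cF$ is a family of admissible $\mu_d$-covers of
rational curves, of type $a$, over a smooth, proper, irreducible Deligne--Mumford
curve $\AF$. Taking the stable model of the source gives a map $\AF\to\Mgbar$,
assumed non-constant. Let $\MF$ be its reduced image and $\dF$ its degree onto
$\MF$. Let $\deg^{\cF}(\lambda_1)$ be the degree on $\AF$ of the determinant of the
Hodge bundle $\Hod$.

\subsection{Non-ordinary curves}

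The non-ordinary locus $V_{g-1}\subset\Mgbar$ is the divisor of $\det V$, where $V$
is the linearized Cartier operator on $\Hod$. The $a$-number $a(X)$ is the corank of
$V$ at $X$. The \emph{mass} of $\cF$ is
\[
\mu(\cF,p)=\int_{\Mgbar}[\MF]\cdot[V_{g-1}].
\]

The weight $1/\#\Aut(X,\tau)$ used in \cite{CP} depends on the pair
$(X,\langle\tau\rangle)$, so we count such pairs. Thus $[X]$ denotes the isomorphism
class of a pair, and a curve that occurs in $\cF$ with non-conjugate groups is
listed once for each conjugacy class. Let $\PF$ be the reduced image of $\AF$ in the
stack of pairs (Section~\ref{Spairs}). Then we have maps
\[
\AF\longrightarrow\PF\longrightarrow\MF .
\]
Let $\eF$ be the degree of the second map. It is the number of groups
$\langle\tau\rangle$ with which the generic curve occurs in the family.

Let $\alpha_X$ be the order of vanishing of $\det V$ at the point
$(X,\langle\tau\rangle)$ of $\PF$. The order has to be measured on the image,
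because a ramified base change alters orders on $\AF$ without altering the mass. For
a smooth cover with $n=4$, we will see that $\alpha_X$ is the usual order of
vanishing in the moving branch point.

\subsection{Main result}

\begin{mtheorem}
For every one dimensional family $\cF$ whose generic curve is ordinary,
\begin{equation}\label{Emain}
\frac1{\eF}\sum_{[X]}\frac{\alpha_X}{\#\Aut(X,\tau)}
=\mu(\cF,p)=(p-1)\frac{\deg^{\cF}(\lambda_1)}{\dF},
\end{equation}
where $[X]$ runs over the non-ordinary members of $\cF$. One always has
$\alpha_X\ge a(X)$. If $n=4$, then $\alpha_X=a(X)$ for every smooth cover in $\cF$,
and for every member of $\cF$ if also $p\equiv1\bmod d$.
\end{mtheorem}

This is the Main Theorem of \cite{CP} with two changes. First, the equality
$\alpha_X=a(X)$ is stated there only for $p\equiv 1\bmod d$. Second, the factor
$\eF$ is absent there, which amounts to assuming that the generic curve determines
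its covering group. This assumption cannot be dropped. In Section~\ref{Sexample} we
give a family with $\eF=2$ for which the statement in \cite{CP} is false, however
the numbers $\alpha_X\ge a(X)$ are defined.

The proof of the Main Theorem is in Section~\ref{Smain}. It uses no result of
\cite{CP}, and it does not depend on Sections~\ref{Sone} and~\ref{Sexample}.

\subsection{Corollaries}

In Section~\ref{Sone} we check that $\eF=1$ for hyperelliptic families, and for
$n=4$ with $p>d$. These cases include every application of the first equality made
in \cite{CP}. In particular:

\begin{corollary}
If $n=4$ and $p\equiv1\bmod d$, then
\[
\sum_{[X]}\frac{a(X)}{\#\Aut(X,\tau)}=(p-1)\frac{\deg^{\cF}(\lambda_1)}{\dF}.
\]
\end{corollary}

Here generic ordinarity is automatic, by Proposition~\ref{Pfour}. The Main Theorem
also gives the equality $\alpha_X=a(X)$ that is expected in \cite[Remark~7.5]{CP},
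with a sketch of proof, for smooth covers of type $(1,1,d-1,d-1)$ and all
$p\nmid 2d$.

\section{Background}

This section collects standard material.

\subsection{The Hasse invariant and the $a$-number}\label{Shasse}

For a family $\pi$ of stable curves, Frobenius defines a linear map
$(R^1\pi_*\mathcal O)^{(p)}\to R^1\pi_*\mathcal O$ that commutes with base change.
Its transpose is $V\colon\Hod\to\Hod^{(p)}$. So the Hasse invariant $\det V$ is a
section of the line bundle
\[
\mathcal L=(\det\Hod)^{\otimes(p-1)}
\]
on all of $\Mgbar$. On a smooth curve, the entries of a matrix of $V$ are the $p$th
powers of those of the Cartier operator $C$.

A stable curve $X$ is ordinary, meaning that $V$ is invertible at $X$, exactly when
the components of its normalization $\tilde X$ are ordinary. Indeed, the kernel of
the surjection $H^1(X,\mathcal O)\to H^1(\tilde X,\mathcal O)$ is the first
cohomology of the dual graph, on which Frobenius is bijective.

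\subsection{Degrees on one dimensional stacks}

Let $S$ be an integral proper Deligne--Mumford stack of dimension one over $k$. A
line bundle $L$ on $S$ has a degree $\int_S c_1(L)\in\mathbb Q$. We use its
definition and the projection formula \cite{Vistoli}.
\begin{itemize}
\item[(D1)] If $s$ is a non-zero section of $L$, then
$\deg L=\sum_{x}\ord_x(s)/\#\Aut(x)$. Here $\ord_x(s)$ is the length of
$\mathcal O/(s)$, where $\mathcal O$ is the local ring of an \'etale chart at $x$.
\item[(D2)] If $f\colon S'\to S$ is a non-constant map of such stacks, then
$\deg f^*L=\deg f\cdot\deg L$.
\end{itemize}

\subsection{The moduli space of pairs}\label{Spairs}

Let $\Pg$ be the stack of pairs $(X,G)$, where $X$ is a stable curve of genus $g$
and $G\subset\Aut(X)$ is cyclic. The automorphism scheme of a stable curve is finite
and unramified over the base \cite[Theorem~1.11]{DM}. Its elements of order $m$
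therefore form an open and closed subscheme, and the quotient of this subscheme by
the free action of $(\ZZ/m\ZZ)^*$ parametrizes cyclic subgroups of order $m$. Hence
$\Pg\to\Mgbar$ is finite and unramified. In particular $\eF$ counts the points in
the geometric generic fiber of $\PF\to\MF$. The automorphism group of the object
$(X,\langle\tau\rangle)$ is $\Aut(X,\tau)$.

A tame cover of smooth curves deforms uniquely along each deformation of its target
and branch points \cite[Chapter~5]{BR}. So if $n=4$, deforming the pair given by
\eqref{Ecurve} is the same as moving $t_4$ with $t_1,t_2,t_3$ fixed. That is, the
$t_4$-line is an \'etale chart of $\Pg$ at this pair, and hence of $\PF$.

\subsection{The Cartier operator on cyclic covers}\label{Scartier}

We recall a computation that can be found in \cite[Sections~2--3]{Elkin}. Let $X$ be
as in \eqref{Ecurve}, where we now allow some $a_i$ to be $0$. For non-zero
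$j\in\ZZ/d\ZZ$, put
\[
y_j=y^j\prod_i(x-t_i)^{-\lfloor ja_i/d\rfloor},\qquad
s_j=\sum_i\Big\langle\frac{ja_i}{d}\Big\rangle\in\{1,\dots,n-1\},
\]
where $\langle\cdot\rangle$ is the fractional part. At a point of ramification index
$r$ over $t_i$, the form $dx/y_j$ has order $r-1-r\langle ja_i/d\rangle$, which lies
in $[0,r-1]$. It has order $s_j-2$ over $\infty$ and order $0$ elsewhere. So the
eigenspaces of $\tau$ in $H^0(X,\Omega^1)$ are
\[
L_j=\{P\,dx/y_j : P\in k[x],\ \deg P\le s_j-2\}.
\]
Next, set
\[
f_j=\frac{y_j^p}{y_{pj}}=\prod_i(x-t_i)^{e_i},\qquad
e_i=\big\lfloor p\langle ja_i/d\rangle\big\rfloor .
\]
Then $0\le e_i<p$ and $\deg f_j=ps_j-s_{pj}$. Since $C(h^p\omega)=h\,C(\omega)$, we
have
\[
C(P\,dx/y_{pj})=C(Pf_j\,dx)/y_j,\qquad
C\Big(\sum_m c_mx^m\,dx\Big)=\sum_m c_{pm-1}^{1/p}\,x^{m-1}dx .
\]
Thus $C$ maps $L_{pj}$ to $L_j$, and it kills $P\,dx/y_{pj}$ exactly when $Pf_j$ is
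the derivative of a polynomial. In the monomial bases, the corresponding block $M_j$
of $V$ has as its $(m,l)$ entry the coefficient of $x^{pm-l}$ in $f_j$. These bases
trivialize $\Hod$ as the distinct points $t_i$ vary.

\section{Main Theorems}\label{Smain}

Throughout this section, the generic curve of $\cF$ is ordinary.

\subsection{First main result}

\begin{theorem}\label{Tmass}
Both equalities in \eqref{Emain} hold, and $\alpha_X\ge a(X)$.
\end{theorem}

\begin{proof}
Since $V_{g-1}$ is the divisor of a section of $\mathcal L$, the mass $\mu(\cF,p)$
is the degree of $\mathcal L$ on $\MF$. Applying (D2) to $\AF\to\MF$ and to
$\PF\to\MF$ gives
\[
\dF\mu(\cF,p)=\deg(\mathcal L|_{\AF})=(p-1)\deg^{\cF}(\lambda_1),
\qquad
\eF\mu(\cF,p)=\deg(\mathcal L|_{\PF})=\sum_{[X]}\frac{\alpha_X}{\#\Aut(X,\tau)}.
\]
The last step is (D1) for the section $\det V$, which is non-zero on $\PF$ by
hypothesis.

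Let $(\mathcal O,\mathfrak m)$ be the local ring of a chart of $\PF$ at
$(X,\langle\tau\rangle)$. After row operations over $k$, the matrix of $V$ has
$a(X)$ rows with entries in $\mathfrak m$. So $\det V\in\mathfrak m^{a(X)}$. The
powers of $\mathfrak m$ strictly decrease because $\dim\mathcal O=1$. Hence
$\mathcal O/(\det V)$ has length at least $a(X)$.
\end{proof}

\subsection{A lemma on derivatives}

\begin{lemma}\label{Lkey}
Let $w=\prod_{i=1}^r(x-t_i)^{m_i}$, with $t_1,\dots,t_r\in k$ distinct and
$0\le m_i<p$. Let $s\geq 1$ be an integer with $\deg w+r>sp$. Let $W$ be the space
of multiples of $w$ of degree less than $sp$ that are derivatives of polynomials.
Then $\dim W\le r-s-1$.
\end{lemma}

\begin{proof}
Let $U=\{Q\in k[x]:\deg Q\le sp,\ w\mid Q'\}$. Differentiation maps $U$ onto $W$,
with kernel spanned by $1,x^p,\dots,x^{sp}$. So $\dim U=\dim W+s+1$. If $Q\in U$
vanishes at $t_i$, then it does so to order at least $m_i+1$, because $m_i<p$. If
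$Q$ vanishes at every $t_i$, it therefore has at least $\deg w+r>sp$ roots, so
$Q=0$. Thus $\dim U\le r$.
\end{proof}

\subsection{Second main result}

\begin{proposition}\label{Pfour}
Let $X$ be as in Section~\ref{Scartier}, with $n=4$ and $s_{pj}=s_j$ for all $j$.
Then $\det V$, as a function of $t_4$, vanishes at $X$ to order exactly $a(X)$. If
$a_4=0$, then $X$ is ordinary.
\end{proposition}

\begin{proof}
Up to a permutation of rows, $V$ is block diagonal with square blocks $M_j$ of size
$s_j-1\le2$. Also $\deg f_j=s_j(p-1)$. There are three kinds of non-empty block.
\begin{enumerate}
\item Suppose $s_j=3$. By Lemma~\ref{Lkey} with $w=f_j$ and $(r,s)=(4,3)$, no
non-zero $Pf_j$ with $\deg P\le1$ is a derivative. So $M_j$ is invertible.

\item Suppose $s_j=2$ and $e_4=0$. By Lemma~\ref{Lkey} with $w=f_j$ and
$(r,s)=(3,2)$, the polynomial $f_j$ is not a derivative. So $M_j$ is invertible.

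\item Suppose $s_j=2$ and $e_4>0$, and put $w=f_j/(x-t_4)$. Then $M_j$ and
$\partial M_j/\partial t_4$ are the coefficients of $x^{p-1}$ in $(x-t_4)w$ and in
$-e_4w$. These two polynomials are linearly independent, since $0<e_4<p$, and have
degree at most $2p-2$. If both coefficients vanished, both polynomials would be
derivatives, contradicting Lemma~\ref{Lkey} with $(r,s)=(4,2)$. So the $1\times1$
block $M_j$ has at most a simple zero at $X$.
\end{enumerate}
In each case the order of vanishing of $\det M_j$ equals the corank of $M_j$.
Summing over $j$ gives the first claim. If $a_4=0$, then case (3) does not occur, so
$V$ is invertible.
\end{proof}

\begin{theorem}\label{Tequal}
Let $n=4$. Then $\alpha_X=a(X)$ for every smooth cover in $\cF$. If
$p\equiv1\bmod d$, then all other members of $\cF$ are ordinary, so that
$\alpha_X=a(X)=0$ for them.
\end{theorem}

\begin{proof}
On an ordinary smooth member, $C$ maps $L_{pj}$ bijectively to $L_j$. So
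$s_{pj}=s_j$ for all $j$. Since the $t_4$-line is a chart of $\PF$, the first claim
follows from Proposition~\ref{Pfour}.

For any other member, the target is a union of two lines, each containing two branch
points and the node. So each normalized component of the source is a cyclic cover of
$\bP^1$, of degree dividing $d$, with at most three branch points. If
$p\equiv1\bmod d$, then $s_{pj}=s_j$ holds trivially for such a cover, and it is
ordinary by the case $a_4=0$ of Proposition~\ref{Pfour}. Hence $X$ is ordinary by
Section~\ref{Shasse}.
\end{proof}

Theorems~\ref{Tmass} and~\ref{Tequal} together prove the Main Theorem.

\section{Hyperelliptic families and covers branched at four points}\label{Sone}

In this section we show that the factor $\eF$ disappears in the standard cases.

\begin{proposition}
We have $\eF=1$ if $d=2$ and the generic cover is smooth, and also if $n=4$ and
$p>d$.
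\end{proposition}

\begin{proof}
The first case is the uniqueness of the hyperelliptic involution, and it includes
$g=1$. So let $n=4$, $p>d$ and $g\ge2$. Let $X$ be the geometric generic curve,
which is not defined over $k$, and let $A=\Aut(X)$. We show that $A$ has only one
cyclic subgroup $G$ of order $d$ with rational quotient and four branch points.

By Riemann--Hurwitz, $g\le d-1$, so $p>g+1$. In this range the only curve with an
automorphism of order $p$ is $y^2=x^p-x$ \cite{Homma}. Hence $p\nmid\#A$. The tame
cover $X\to X/A\simeq\bP^1$ has at least four branch points, since otherwise it
would be defined over $k$. Pulling back a quadratic differential with simple poles
at four of them gives a regular $A$-invariant quadratic differential $q\ne0$ on $X$.

The differential $q$ descends to $X/G\simeq\bP^1$, with at worst simple poles at the
four branch points. By degree, it has these four poles and no zeros there. So the
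zeros of $q$ on $X$ are the points $z$ whose stabilizer satisfies $\#G_z>2$, and
$\ord_z q=\#G_z-2$. For such $z$, the stabilizer $A_z$ acts faithfully on the
tangent line and fixes the leading term of $q$. So $\#A_z$ divides $\ord_zq+2$, and
$A_z=G_z$. The subgroup $G_0\subset G$ generated by these stabilizers therefore does
not depend on $G$.

Suppose $G\ne G_0$. The group $G$ is generated by its four inertia generators, whose
product is $1$. Those outside $G_0$ all equal the unique involution $\iota$ of $G$.
So $G=G_0\times\langle\iota\rangle$, and $\iota$ occurs an even number of times. It
occurs exactly twice, because $g\ne1$. The inertia orders are then $2,2,d/2,d/2$. So
$\iota$ has $d=2g+2$ fixed points and is the hyperelliptic involution. In both
cases, $G$ is determined by $G_0$ and $d$.
\end{proof}

\section{A family of trigonal curves with two covering groups}\label{Sexample}

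In this section we show that the factor $\eF$ is needed in general. Let $p=7$, $d=3$
and $a=(1,1,1,2,2,2)$. For $c\ne0,1$, consider the smooth curve of genus $4$ in
$\bP^1\times\bP^1$ given by
\[
X_c:\ x^3y^3-x^3-y^3+c=0,\qquad \tau(x,y)=(x,\zeta_3y).
\]
Multiplying $y$ by $x^3-1$ puts it in the form $y^3=(x^3-c)(x^3-1)^2$. Choose a
smooth projective curve $\AF$, of some degree $m$ over the $c$-line, over which the
branch points can be labeled and the covers extend to admissible covers. This
defines a family $\cF$.

\begin{proposition}
This family has $\eF=2$ and $\mu(\cF,7)=1/9$. It contains exactly two non-ordinary
curves up to isomorphism, each with $a(X)=2$ and $\#\Aut(X,\tau)=18$. So for any
numbers $\alpha_X\ge a(X)$,
\[
\sum_{[X]}\frac{\alpha_X}{\#\Aut(X,\tau)}\ \ge\ \frac29\ >\ \mu(\cF,7).
\]
\end{proposition}

\begin{proof}
The two rulings cut out the only trigonal pencils on $X_c$. Both pencils are cyclic,
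and the involution $x\leftrightarrow y$ exchanges them. So $\eF=2$.

An isomorphism $X_c\to X_{c'}$ that preserves each pencil respects both covering
groups, so it has the form $(x,y)\mapsto(ux^{\pm1},vy^{\pm1})$. Substitution shows
that each choice of signs allows exactly nine pairs $(u,v)$, with $c'=c$ for equal
signs and $c'=1/c$ for opposite signs. Thus $X_c\simeq X_{c'}$ exactly when
$c'=c^{\pm1}$. For $c\ne-1$ we get $\#\Aut(X_c,\tau)=18$ and $\#\Aut(X_c)=36$.

In the notation of Section~\ref{Scartier}, $f_1=(x^3-c)^2(x^3-1)^4$ and
$f_2=(x^3-c)^4(x^3-1)^2$. So $V$ is diagonal. Its entries are the coefficients of
$x^6$ and $x^{12}$ in $f_1$ and $f_2$, namely
\[
1+c-c^2,\qquad c^2+c-1,\qquad c^2(c^2+c-1),\qquad 1+c-c^2 .
\]
The two quadratics have four distinct roots in all. None is $0$ or $\pm1$, and they
form two pairs $\{c,1/c\}$. At each root, $a(X_c)=2$ and $\det V$ has a double zero.

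Over $c=0$ and $c=\infty$, the target has two components with three branch points
each. Over $c=1$, it has three tails, each with branch points of types $1$ and $2$.
In all three cases the cover is unramified over the nodes, so these fibers are
ordinary by Proposition~\ref{Pfour} with $a_4=0$. Hence $\det V$ has $8m$ zeros on
$\AF$, counted with multiplicity.

The degree $\dF$ is $36$ times the degree of $\AF$ over the coarse space of $\MF$,
so $\dF\ge 36\cdot2m$. Thus $\mu(\cF,7)=8m/\dF\le1/9$. Finally, Theorem~\ref{Tmass}
gives $2\mu(\cF,7)\ge2/9$.
\end{proof}

\section{Other work}

Reading a mass as the degree of the Hasse invariant is classical
\cite[Section~12.4]{KM}. Our proof of the second equality in \eqref{Emain} is the
projection formula argument of \cite[Theorem~3.2]{CP}. Defining $\det V$ directly on
$\Mgbar$ removes its appeals to results on $p$-rank strata. Running the same
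argument on $\PF$ replaces the comparison of coarse and stack multiplicities in
\cite[Proposition~3.4]{CP}, which is the step that fails in Section~\ref{Sexample}.
Over $\mathbb C$, the family of genus $4$ curves with two cyclic trigonal maps was
studied by Costa, Izquierdo and Ying \cite{CIY}.

The conclusions about the blocks in Proposition~\ref{Pfour} were largely known. For
$p\equiv1\bmod d$, the invertibility of the $2\times2$ blocks follows from
\cite[Proposition~1.3]{Wewers}. The simple zeros are obtained from hypergeometric
differential equations in \cite[Proposition~5.4, Corollary~5.5]{Bouw}; see also
\cite[Lemma~3.7]{Wewers}. The proof in \cite{CP} rests on these last two references.
Lin, Mantovan and Singhal \cite[Section~3 and Appendix~A]{LMS} prove that such
entries have simple zeros for odd $d$ and $p>3d$, with no congruence condition. For
elliptic curves, Finotti \cite{Finotti} gave a different elementary count of the
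supersingular curves.

Lemma~\ref{Lkey} treats all of the blocks, and the boundary, by one dimension count.
Its comparison of the roots of a polynomial with those of its derivative is in the
spirit of the Mason--Stothers theorem \cite{Snyder}. We do not know an earlier
source for its use here.

\begin{thebibliography}{CIY05}

\bibitem[BR11]{BR} J.~Bertin and M.~Romagny, \emph{Champs de Hurwitz}, M\'em. Soc.
Math. Fr. \textbf{125--126} (2011).

\bibitem[Bou04]{Bouw} I.~I. Bouw, \emph{Reduction of the Hurwitz space of metacyclic
covers}, Duke Math. J. \textbf{121} (2004), 75--111; arXiv:math/0204043.

\bibitem[CP23]{CP} R.~Cavalieri and R.~Pries, \emph{Mass formula for non-ordinary
curves in one dimensional families}, arXiv:2308.14891.

\bibitem[CIY05]{CIY} A.~F. Costa, M.~Izquierdo and D.~Ying, \emph{On Riemann
surfaces with non-unique cyclic trigonal morphism}, Manuscripta Math. \textbf{118}
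(2005), 443--453.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space
of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Elk11]{Elkin} A.~Elkin, \emph{The rank of the Cartier operator on cyclic
covers of the projective line}, J. Algebra \textbf{327} (2011), 1--12;
arXiv:0708.0431.

\bibitem[Fin20]{Finotti} L.~R.~A. Finotti, \emph{An elementary proof for the number
of supersingular elliptic curves}, S\~ao Paulo J. Math. Sci. \textbf{14} (2020).

\bibitem[Hom80]{Homma} M.~Homma, \emph{Automorphisms of prime order of curves},
Manuscripta Math. \textbf{33} (1980), 99--109.

\bibitem[Igu58]{Igusa} J.~Igusa, \emph{Class number of a definite quaternion with
prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem[KM85]{KM} N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic
curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

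\bibitem[LMS24]{LMS} Y.~Lin, E.~Mantovan and D.~Singhal, \emph{Non-$p$-ordinary
smooth abelian covers of $\bP^1$}, arXiv:2406.09632.

\bibitem[Sny00]{Snyder} N.~Snyder, \emph{An alternate proof of Mason's theorem},
Elem. Math. \textbf{55} (2000), 93--94.

\bibitem[Vis89]{Vistoli} A.~Vistoli, \emph{Intersection theory on algebraic stacks
and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\bibitem[Wew03]{Wewers} S.~Wewers, \emph{Reduction and lifting of special metacyclic
covers}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 113--138;
arXiv:math/0105052.

\end{thebibliography}

\end{document}
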